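\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\logic}{\mathcal}
\newcommand{\alg}{\mathbf}
\newcommand{\class}{\mathsf}
\newcommand{\False}{\mathsf{f}}
\newcommand{\guard}{\mathbin{\triangleright}}
\newcommand{\Lg}{\logic{L}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\Ord}{\mathcal{H}}
\newcommand{\End}{\mathit{End}}
\newcommand{\blank}{{\sqcup}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Down}{Down}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title{Lattices of extensions of finite-valued logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which chains occur as lattices of finitary extensions of finite-valued logics. Apart from the chains with one or two elements, they are precisely the duals of the chains of downsets of computable linear orders with two distinct endpoints. The same chains of downsets describe the linearly ordered subvariety lattices of finitely generated varieties. The main tool is a construction which turns closure conditions on finite relational structures into the logic of non-falsity preservation in a finite algebra. We then show that it is $\Pi^1_1$-complete to decide whether a finite-valued logic has only countably many finitary extensions, and whether all of them are finitely axiomatizable. Likewise, the class of hereditarily finitely based finite algebras is $\Pi^1_1$-complete, and so has no arithmetical characterization.
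\end{abstract}

\maketitle

\section{Introduction}

Classical propositional logic has two truth values and a single proper extension, the trivial logic. One might expect a logic with a few more truth values to have only a few more extensions, and it was once conjectured that each finite-valued logic has finitely many. Tokarz~\cite{tokarz} refuted this, and Dziobiak~\cite{dziobiak} found a seven-element matrix whose logic has a continuum of finitary extensions. Even the four-valued logic of Belnap and Dunn has a continuum of them~\cite{superbelnap}.

Much work therefore goes into finding those parts of a lattice of extensions which can be described. In his study of logics of upsets of De~Morgan lattices, P\v{r}enosil~\cite{upsets} arranges two families of finite-valued logics into hierarchies with finite levels, computes the lattices at the lowest levels, and obtains a procedure for axiomatizing each logic in these families.

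Two general questions lie behind such case studies. Which lattices occur as lattices of extensions of finite-valued logics? And can one tell from the truth tables of a logic whether its extensions are few in number, or whether each of them is finitely axiomatizable? Universal algebra asks the same questions about the subvarieties of the variety generated by a finite algebra.

We answer the first question for chains. All signatures in this paper are finite, and $\Down P$ is the lattice of all downsets of a poset $P$, including the empty one (see Theorem~\ref{thm: chains}).

\begin{theorem*}
The following are equivalent for each chain $C$ with at least three elements:
\begin{enumerate}[(i)]
\item $C$ is dually isomorphic to the lattice of finitary extensions of a finite-valued logic,
\item $C$ is isomorphic to the lattice of subvarieties of the variety generated by a finite algebra,
\item $C \cong \Down(1 + \Lambda + 1)$ for some computable linear order $\Lambda$, possibly empty.
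\end{enumerate}
\end{theorem*}

Computability is thus the only obstruction beyond the evident lattice-theoretic ones. For example, the ordinals which occur as subvariety lattices of finitely generated varieties are precisely $1$ and the ordinals $\beta + 2$ with $\beta$ computable. Taking $\Lambda$ to be the rationals, we get a single finite matrix whose finitary extensions form a chain of the size of the continuum.

The answer to the second question is as negative as it could be (see Theorem~\ref{thm: complexity}).

\begin{theorem*}
Consider the logic of a given finite matrix, or the variety generated by a given finite algebra.
\begin{enumerate}[(i)]
\item Having finitely many extensions (subvarieties) is $\Sigma^0_2$-complete.
\item Having at most countably many finitary extensions (subvarieties) is $\Pi^1_1$-complete.
\item Having only finitely axiomatizable finitary extensions (subvarieties) is $\Pi^1_1$-complete.
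\item The isomorphism problem for the lattices of finitary extensions (subvarieties) is $\Sigma^1_1$-complete.
\end{enumerate}
\end{theorem*}

An algebra with property (iii) is called \emph{hereditarily finitely based}. Whether a finite algebra is itself finitely based is undecidable by McKenzie's solution of Tarski's problem~\cite{mckenzie}, but it is an arithmetical question. Properties (ii) and (iii) are not even hyperarithmetical. No criterion which quantifies only over finite objects, such as terms, proofs, and finite algebras, can characterize them.

Both theorems come from one construction (Theorem~\ref{thm: transfer}). We start from a \emph{program}, a finite set of closure conditions on finite relational structures, and build a finite algebra with an absorbing value $\False$. As in the logics of non-falsity which motivate~\cite{upsets}, every value except $\False$ is designated. The finitary extensions of this logic, and also the subvarieties of the variety generated by the algebra, correspond exactly to the downsets in the homomorphism order of the closed structures. It then remains to write programs with suitable homomorphism orders.

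Several ingredients are borrowed. The correspondence between \emph{explosive} extensions, which only declare certain sets of formulas inconsistent, and a homomorphism order was found by P\v{r}enosil~\cite{superbelnap} for Belnap--Dunn logic. Algebras with an absorbing element which record the failure of a test go back to McKenzie~\cite{mckenzie} and Willard~\cite{willard}. The closest earlier construction is Jackson's~\cite{jackson} translation of the universal Horn logic of partial algebras into equational logic, from which we take the operation $\guard$ and the pattern of the proof of Lemma~\ref{lemma: basis}. Our programs are a form of linear Datalog (see~\cite{dalmau}). What has to be added is control over \emph{all} extensions. We obtain it by means of signs, which make every new rule explosive, and tags, which hide the intermediate stages of a computation.

Let us also compare the results with earlier representation theorems. Pigozzi and Tardos~\cite{pigozzi+tardos} represent each completely distributive algebraic lattice with a compact top as a lattice of equational theories, but without requiring a finite generator. Davey, Gray, and Pitkethly~\cite{davey} represent each finite distributive lattice as the homomorphism order of a finitely generated variety. Aguilera, Bezhanishvili, and Takahashi~\cite{aguilera} use descriptive set theory to show that a variety in a countable signature has either countably many or continuum many subvarieties. Part (ii) above determines how hard it is to tell these two cases apart. Our algebras are not De~Morgan lattices and their signature varies with the input, so the hardness results say nothing about the particular logics of~\cite{upsets}.

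\section{Programs and their matrices}

We first collect some general facts about finite-valued logics. We then define programs, associate a finite matrix with each program, and describe all finitary extensions of its logic.

\subsection{Finite-valued logics}

A \emph{logic} is a structural consequence relation over a countably infinite set of variables. It is \emph{finite-valued} if it is the logic $\Log \class{K}$ of a finite set $\class{K}$ of finite matrices. Such logics are finitary~\cite{wojcicki}. We write $\Ext_\omega \Lg$ for the lattice of finitary extensions of $\Lg$, and $\Sub \Var(\alg{A})$ for the lattice of subvarieties of the variety generated by $\alg{A}$. The following facts are essentially folklore.

\begin{fact} \label{fact: general}
Let $\Lg$ be a finite-valued logic.
\begin{enumerate}[(i)]
\item The dual of $\Ext_\omega \Lg$ is an algebraic lattice whose compact elements are the finite-valued extensions of $\Lg$.
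\item Inclusion between finite-valued logics is decidable.
\item An extension of $\Lg$ whose finitary part is finite-valued is finitary.
\end{enumerate}
The analogues of (i) and (ii) hold for $\Sub \Var(\alg{A})$ and the finitely generated subvarieties of $\Var(\alg{A})$, where $\alg{A}$ is finite.
\end{fact}

\begin{proof}
Let $\Lg = \Log \class{K}$. Formulas which define the same function in each algebra of $\class{K}$ are interderivable, so up to interderivability there are finitely many formulas in $n$ variables. If a rule of an extension of $\Lg$ fails in an $n$-element matrix, then identifying variables with the same value yields a failing rule of this extension in $n$ variables. We may take it to have finitely many premises.

This gives (ii): we check all rules in $n$ variables, up to equality of formulas in the algebras concerned. It also shows that an extension and its finitary part have the same finite models, which gives (iii).

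A finite model of $\Lg$ which refutes each member of a downward directed family in $\Ext_\omega \Lg$ refutes a single rule common to all of them. Finite-valued extensions are therefore compact in the dual lattice. Finally, if a finite rule $\Gamma \vdash \varphi$ fails in an extension, then it fails in a finite model of this extension, namely the finite algebra of term functions of $\class{K}$ in the variables of the rule, with the consequences of $\Gamma$ designated. This proves (i). The argument for varieties is the same, with identities in place of rules (for decidability see also~\cite{kalicki}).
\end{proof}

Part (iii) settles a question left open in~\cite[Section~3.1]{upsets}: the hypothesis of finitarity may be dropped from the two hierarchy theorems there, since the proof by cases properties pass to the finitary part of a logic.

\subsection{Programs}

A \emph{vocabulary} consists of a finite non-empty set $K$ of constants, a finite non-empty set of \emph{basic} relation symbols, and a finite set of \emph{auxiliary} relation symbols. All arities are positive. Each auxiliary symbol $Q$ comes with a basic symbol $R_Q$ whose arity is at most that of $Q$. The \emph{goal} of an atom $Q(\bar{z}, \bar{y})$ is the atom $R_Q(\bar{z})$, where $\bar{z}$ is the initial segment of the appropriate length.

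A \emph{program} $\Pi$ is a finite set of clauses $B_1, \dots, B_k \to B_0$ with $k \geq 0$, where the $B_i$ are atoms whose arguments are variables or constants, such that:
\begin{enumerate}[(P1)]
\item At most one premise of a clause is auxiliary. If there is one, the conclusion is either its goal or an auxiliary atom with the same goal.
\item For each auxiliary $Q$, the program contains $R_Q(\bar{z}) \to Q(\bar{z}, \bar{y})$ with distinct variables.
\item For each basic $R$, the program contains a clause $\to R(\bar{c})$ with $\bar{c}$ in $K$.
\end{enumerate}

A \emph{frame} is a finite set of \emph{points} $G \supseteq K$ with an interpretation of the basic symbols. Its \emph{facts} are the true atoms $R(g_1, \dots, g_r)$. The basic and auxiliary facts \emph{derivable} from $G$ are obtained by closing these under all instances of the clauses in $G$. The frame is \emph{closed} if each derivable basic fact is already a fact of $G$. By (P1), the clauses in (P2) can only help to derive a basic fact which is already known. They do not affect which frames are closed, and we leave them implicit when writing programs.

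A \emph{homomorphism} of frames fixes $K$ and preserves facts. We write $H \to G$ if there is one, and call $H$ and $G$ \emph{equivalent} if also $G \to H$. The poset of closed frames up to equivalence is denoted $\Ord(\Pi)$. Its largest element is the frame $\top$ with universe $K$ in which all facts hold.

\subsection{The matrix of a program}

Let $G$ be a closed frame. A \emph{signed point} is an element of $G \times \{+,-\}$. We identify $g$ with $\langle g, + \rangle$ and write $-a$ for the change of sign. The algebra $\alg{A}_G$ consists of an element $\False$ and of the following elements, which are divided into \emph{sorts}:
\begin{itemize}
\item The signed points. These form one sort.
\item For each basic $R$, the expressions $R(a_1, \dots, a_r)$, where the $a_i$ are signed points and deleting the signs yields a fact of $G$. These have sort $R$.
\item For each auxiliary $Q$, the expressions $Q^j(a_1, \dots, a_r)$, where the $a_i$ are signed points and $j \in \{1,2,3\}$. For $j = 1$ we require that deleting the signs yields a fact derivable from $G$. These have sort $Q$.
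\end{itemize}
We call $a_1, \dots, a_r$ the \emph{entries} of the element, and regard a signed point as its own only entry. The number $j$ is the \emph{tag}. The tags $2$ and $3$ are \emph{inert}.

The operations are listed below. Each of them returns $\False$ if some argument is $\False$, and also in every case which is not explicitly covered.
\begin{enumerate}[(O1)]
\item The constants $\False$ and $c$ for $c \in K$.
\item $a \guard b = b$ if $a \neq \False$, and $a \wedge b = a$ if $a = b$ and the sort of $a$ is not auxiliary.
\item The operation $-a$ on signed points. For each relation symbol $P$ and each position $i$, operations $\pi_{P,i}$ and $\nu_{P,i}$ on elements of sort $P$. The first returns the $i$-th entry and the second changes its sign.
\item For $Q$ auxiliary and $j \in \{2,3\}$, an operation sending signed points $a_1, \dots, a_r$ to $Q^j(a_1, \dots, a_r)$, and an operation $\chi_{Q,j}$ which returns its argument if this has sort $Q$ and tag $j$.
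\item For each clause $B_1, \dots, B_k \to B_0$ with variables $y_1, \dots, y_m$, an operation with arguments $a_1, \dots, a_m, b_1, \dots, b_k$. It requires the $a_i$ to be signed points and each $b_l$ to be, apart from its tag, the result of substituting $\bar{a}$ for $\bar{y}$ in $B_l$. If $B_0$ is basic and $B_l$ is auxiliary, it also requires $b_l$ to have tag $1$. It returns the result of substituting $\bar{a}$ for $\bar{y}$ in $B_0$. An auxiliary result inherits the tag of the auxiliary argument, or gets tag $1$ if there is none.
\end{enumerate}
The operations (O5) are well defined because $G$ is closed. We regard $\alg{A}_G$ as a matrix by designating every element except $\False$. Let $\alg{A}_\Pi := \alg{A}_\top$, and let $\Lg_\Pi$ be the logic of this matrix. It can be computed from $\Pi$. By (P2), every expression over the signed points of $\top$ is an element of $\alg{A}_\Pi$. A valuation \emph{satisfies} a formula if it does not send it to $\False$. It then satisfies all of its subformulas.

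\begin{lemma} \label{lemma: models}
Each rule and each identity valid in $\alg{A}_\Pi$ is valid in $\alg{A}_G$.
\end{lemma}

\begin{proof}
Let $h$ range over the maps from signed points of $G$ to signed points of $\top$ which fix $K$ and commute with $-$. Applying $h$ to all entries yields a map $h \colon \alg{A}_G \to \alg{A}_\Pi$. These maps separate any two signed points, and hence any two elements. Given a valuation $w$ in $\alg{A}_G$, let $hw$ be the valuation which sends each variable $x$ to $h(w(x))$.

The operations only test sorts, tags, and equalities between signed points. By induction on a formula $t$ we therefore obtain two claims. If $w(t) \neq \False$, then $hw(t) = h(w(t))$ for every $h$. If $w(t) = \False$, then $hw(t) = \False$ for some $h$. A rule or identity which fails under $w$ thus fails under some $hw$.
\end{proof}

Given a frame $G$, take a variable $x_g$ for each $g \in G \setminus K$ and a variable $x_e$ for each fact $e$ of $G$. For $c \in K$ let $x_c$ be the constant $c$. The \emph{diagram} $\Delta_G$ consists of the formulas $-x_g$ for $g \in G$ and the formulas
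\[
  \pi_{R,i}(x_e) \wedge x_{g_i} \qquad \text{for each fact } e = R(g_1, \dots, g_r) \text{ and each } i \leq r.
\]

\begin{fact} \label{fact: diagrams}
Let $G$ and $H$ be closed frames. Then $\Delta_H$ is satisfiable in $\alg{A}_G$ if and only if $H \to G$. In that case $\Delta_H$ has a substitution instance contained in $\Delta_G$.
\end{fact}

\begin{proof}
Deleting signs turns a satisfying valuation into a homomorphism. Conversely, a homomorphism acts on points and on facts, and so yields both a valuation and a substitution.
\end{proof}

\subsection{Every new rule is explosive}

From now on valuations are taken in $\alg{A}_\Pi$. Suppose that the sorts of the variables of a formula $t$ are fixed. An easy induction shows that, on the valuations which satisfy $t$:
\begin{itemize}
\item The sort of $t$ is fixed.
\item Each entry of $t$ is given by a fixed \emph{name}, meaning a constant or an entry of a variable, possibly with its sign changed.
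\item The tag of $t$, if any, is either fixed or equal to the tag of a fixed variable, its \emph{source}. In the latter case $t$ and its source have the same goal up to signs, by (P1).
\end{itemize}
An operation applied to arguments other than $\False$ can only fail a sort test, a tag test, or an equality test between two names. The constant $\False$ counts as failing a sort test.

For $a \neq \False$ let $\chi_a(x)$ be the formula $-x$ if $a$ is a signed point, $\chi_{Q,j}(x)$ if $a$ has sort $Q$ and an inert tag $j$, and $\pi_{P,1}(x)$ if $a$ is any other element of sort $P$. This formula tests that $x$ has the same sort as $a$, and the same tag if that tag is inert. If $v$ satisfies a finite set $\Gamma$, we define
\[
  \Gamma^v := \Gamma \cup \{ \chi_{v(x)}(x) \mid x \text{ occurs in } \Gamma \}.
\]

\begin{lemma} \label{lemma: pinning}
There is a substitution $\theta$ such that each formula of $\theta[\Gamma^v]$ follows from $\Gamma$ in $\Lg_\Pi$.
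\end{lemma}

\begin{proof}
Call a subformula of $\Gamma$ \emph{loose} if its sort is not the same under all valuations satisfying $\Gamma$. A loose subformula is a variable, or $s \guard t$ with $t$ loose, or $s \wedge t$ with both $s$ and $t$ loose. It can only be an argument of $\guard$, or of $\wedge$ alongside another loose subformula.

By (P3) and (O4), each test $\chi_a$ is passed by some formula without variables. Choose one such formula for each test. If $x$ is loose, let $\theta(x)$ be the formula chosen for $\chi_{v(x)}$. If $x$ is not loose and $v(x)$ has an inert tag $j$, use (O3) and (O4) to let $\theta(x)$ be $x$ with its tag set to $j$. Otherwise let $\theta(x) := x$.

Let $u$ satisfy $\Gamma$. By induction, $u \circ \theta$ satisfies each subformula $t$ of $\Gamma$, and its value is as follows. If $t$ is loose, it is the value of the formula chosen for $\chi_{v(t)}$. If $t$ is not loose, it has the sort and entries of $u(t)$, and the tag of either $u(t)$ or $v(t)$. Indeed, each tag test in $\Gamma$ is passed under both $u$ and $v$, and two loose arguments of $\wedge$ have the same value under $v$. The added formulas of $\Gamma^v$ are satisfied by the choice of $\theta$.
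\end{proof}

\begin{lemma}[Explosion lemma] \label{lemma: explosion}
Suppose that $v$ satisfies a finite set $\Gamma$ and $v(\varphi) = \False$. Then there is a closed frame $G$ such that the four rules
\[
  \Gamma \vdash \varphi, \qquad \Gamma^v \vdash \varphi, \qquad \Delta_G \vdash \False, \qquad \Gamma \vdash \False
\]
hold in the same extensions of $\Lg_\Pi$.
\end{lemma}

\begin{proof}
The first rule implies the second, and the fourth implies the first.

Let $X$ be the set of variables of $\Gamma$, and let $U$ be the set of valuations of $X$ which satisfy $\Gamma^v$. It contains the restriction of $v$, and each variable has a fixed sort on $U$. Call a formula over $X$ \emph{established} if each valuation in $U$ satisfies it.

\emph{The frame.} Regard the established formulas whose values are signed points as functions on $U$. The points of $G$ are the pairs $\{ \xi, -\xi \}$ of such functions, where $\{ c, -c \}$ is identified with $c \in K$. Choose a representative $\xi_g$ of each point $g$, with $\xi_c = c$. Let $R(g_1, \dots, g_r)$ be a fact of $G$ if some established formula of sort $R$ has the entries $\xi_{g_1}, \dots, \xi_{g_r}$ up to signs. Using the operations $\nu_{R,i}$, we may require the signs to be exact.

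By induction on derivations and (O5), each fact derivable from $G$ is represented in this way by an established formula, with constant tag $1$ if it is auxiliary. Hence $G$ is closed. Substituting the representing formulas for the variables of $\Delta_G$ yields consequences of $\Gamma^v$. Together with Lemma~\ref{lemma: pinning}, this shows that the third rule implies the fourth.

\emph{The substitutions.} It remains to derive the third rule from the second. For each $k \in \{2,3\}$ and each $\varepsilon \colon G \to \{+,-\}$ which is positive on $K$ we define a substitution $\sigma_{\varepsilon,k}$. It sends variables outside $X$ to $\False$. Suppose that the entries of $x \in X$, as functions on $U$, are $s_1 \xi_{g_1}, \dots, s_r \xi_{g_r}$, where the $s_i$ are signs. Then $\sigma_{\varepsilon,k}(x)$ is a formula in the variables of $\Delta_G$ which, whenever $\Delta_G$ is satisfied, has the sort of $x$ and the entries $s_i \varepsilon(g_i) x_{g_i}$. If this sort is auxiliary, its tag is that of $v(x)$, with one exception: if $v(x)$ has tag $1$ and the unsigned goal of $x$ is not a fact of $G$, the tag is $k$.

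Such formulas exist. For basic sorts we change signs in a variable $x_e$. For inert tags we use (O4). For tag $1$ we apply the operation of the clause (P2) and change signs.

Let $w$ satisfy $\Delta_G$. We claim that each valuation $u = w \circ \sigma_{\varepsilon,k}$ satisfies $\Gamma^v$. We check its subformulas inductively. Sort tests are passed as under $v$. Equality tests are passed because names which agree on $U$ get the same value under $u$. A tag test is passed under $v$, so it could only fail under $u$ if it asks for tag $1$ and its source $x$ falls under the exception. But such a test belongs to an operation (O5) with a basic conclusion. The result of this operation is an established formula which represents the goal of $x$, so $x$ does not fall under the exception.

We also claim that some $w \circ \sigma_{\varepsilon,k}$ sends $\varphi$ to $\False$. This is clear if $\varphi$ has a variable outside $X$. Otherwise take a minimal subformula which $v$ sends to $\False$. We choose $\varepsilon$ and $k$ so that, unless one of its arguments is now $\False$, it fails the same test as under $v$.
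\begin{itemize}
\item For a sort test, any choice will do.
\item For a test asking for tag $j$, take $k \neq j$.
\item For an equality test, the two names are distinct functions $s\xi_g$ and $s'\xi_{g'}$ on $U$. If $g = g'$, or if both points lie in $K$, their values differ for each $\varepsilon$. Otherwise, say, $g \neq g'$ and $g \notin K$. Changing $\varepsilon(g)$ then changes one value and not the other, so some $\varepsilon$ makes them differ.
\end{itemize}

Thus in $\Lg_\Pi$ each $\sigma_{\varepsilon,k}[\Gamma^v]$ follows from $\Delta_G$, while $\False$ follows from $\Delta_G$ and the finitely many formulas $\sigma_{\varepsilon,k}(\varphi)$. The second rule therefore implies the third.
\end{proof}

Fix a constant $c \in K$. For $\Gamma = \{ \gamma_1, \dots, \gamma_n \}$ let $\Gamma \guard t$ abbreviate $\gamma_1 \guard (\dots \guard (\gamma_n \guard t))$. The identities of $\alg{A}_\Pi$ allow us to permute and repeat the $\gamma_i$. Iterated $\guard$ associates to the right.

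\begin{theorem}[Extensions of the logic of a program] \label{thm: transfer}
For each program $\Pi$, the lattice $\Down \Ord(\Pi)$ is dually isomorphic to $\Ext_\omega \Lg_\Pi$ and isomorphic to $\Sub \Var(\alg{A}_\Pi)$. The logic and the variety corresponding to a downset $D$ are axiomatized, relative to $\Lg_\Pi$ and $\Var(\alg{A}_\Pi)$, by
\[
  \Delta_G \vdash \False \qquad \text{and} \qquad \Delta_G \guard c \approx \False
\]
respectively, where $G$ ranges over any set which generates the complement of $D$ as an upset.
\end{theorem}

\begin{proof}
For a finitary extension $\Lg$ of $\Lg_\Pi$ let $D(\Lg) := \{ G \mid \Delta_G \nvdash_{\Lg} \False \}$. This is a downset by Fact~\ref{fact: diagrams}. By Lemma~\ref{lemma: explosion}, $\Lg$ is axiomatized relative to $\Lg_\Pi$ by the rules $\Delta_G \vdash \False$ with $G \notin D(\Lg)$. Hence $\Lg \leq \Lg'$ if and only if $D(\Lg') \subseteq D(\Lg)$.

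Now let $D$ be a downset and let $\Lg$ be axiomatized as in the statement. By Lemma~\ref{lemma: models} and Fact~\ref{fact: diagrams}, for each $H \in D$ the matrix $\alg{A}_H$ is a model of $\Lg$ which refutes $\Delta_H \vdash \False$. Thus $D(\Lg) = D$. This proves the claims about logics.

For a subvariety $\class{W}$ and a finite set $\Gamma$, let $\Gamma \vdash_{\class{W}} \varphi$ mean that $\class{W}$ satisfies $\Gamma \guard \varphi \guard c \approx \Gamma \guard c$. This defines a finitary extension of $\Lg_\Pi$. Since $x \approx (x \guard c) \guard x$ holds in $\alg{A}_\Pi$, we have $s \vdash_{\class{W}} \False$ if and only if $\class{W}$ satisfies $s \approx \False$.

We claim that if $s \approx t$ holds in $\class{W}$ but not in $\alg{A}_\Pi$, then $\class{W}$ satisfies $s \approx \False \approx t$. Take $v$ with $v(s) \neq v(t)$. By symmetry we may assume that $v(s) \neq \False$, and that $v(s)$ has an inert tag if the two values differ only in their tags. Let
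\[
  \varphi(y) := \{ \pi_{P,i}(s) \wedge \pi_{P,i}(y) \mid 1 \leq i \leq r \} \guard \chi_{v(s)}(y)
\]
if $v(s)$ has sort $P$ of arity $r$, and $\varphi(y) := s \wedge y$ if $v(s)$ is a signed point. Here $y$ is a new variable. Then $\varphi(s)$ follows from $\{ s \}^v$ in $\Lg_\Pi$, so $\{ s \}^v \vdash_{\class{W}} \varphi(t)$. But $v(\varphi(t)) = \False$. Lemma~\ref{lemma: explosion} yields $s \vdash_{\class{W}} \False$, which proves the claim.

It follows that $\class{W} \subseteq \class{W}'$ if and only if $\vdash_{\class{W}}$ extends $\vdash_{\class{W}'}$. Finally, the variety axiomatized as in the statement contains $\alg{A}_H$ for each $H \in D$, so its logic has the downset $D$.
\end{proof}

\section{Chains of extensions}

In this section we write a program with $\Ord(\Pi) \cong 1 + \Lambda + 1$ for a given computable linear order $\Lambda$, that is, a decidable set of natural numbers with a decidable linear order. A frame will be read as a non-deterministic automaton over $\{0,1\}$. The program will force it to define an initial segment of the unit interval whose endpoint lies in a prescribed set.

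\subsection{Coding a linear order by words}

For a binary word $p$ let $\ell(p)$ be the number with the binary expansion $0.p$, and let $r(p) := \ell(p) + 2^{-|p|}$. The midpoint of the interval $[\ell(p), r(p)]$ is $m(p) := r(p0) = \ell(p1)$. We write $q \preceq p$ if $q$ is a prefix of $p$. Observe that $\ell(q) < m(p) < r(q)$ if and only if $q \preceq p$.

\begin{lemma} \label{lemma: words}
From $\Lambda$ one can compute a logarithmic space decision procedure for a set of words $M$ such that
\begin{enumerate}[(i)]
\item if $q1 \preceq p$ and $p \in M$, then $q \in M$,
\item $\{ m(p) \mid p \in M \}$ is isomorphic to $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a Turing machine which lists the elements $\lambda_0, \lambda_1, \dots$ of $\Lambda$ and inserts them one by one into a binary search tree. Let $t_n$ be the step at which it announces $\lambda_n$ together with its position in the tree, so that $t_0 < t_1 < \cdots$. We define words $p_n$ of length $2^{t_n}$. The word $p_0$ consists of zeros. If $\lambda_n$ is the left (right) child of $\lambda_j$, then $p_n$ is $p_j 0$ (respectively $p_j 1$) followed by zeros. Let $M$ be the set of these words.

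Condition (i) is clear. If $\lambda_n$ lies in the left (right) subtree of $\lambda_j$, then $m(p_n)$ is smaller (larger) than $m(p_j)$, which gives (ii).

To decide whether a word of length $2^t$ lies in $M$, we check that some $\lambda_n$ is announced at step $t$. We then check that the ones in the word are exactly at the positions $2^{t_j}+1$, where $\lambda_j$ ranges over the ancestors at which the branch to $\lambda_n$ turns right. These are found by repeatedly running the machine for $t$ steps, which takes space $O(t)$.
\end{proof}

We use the theorem that each language decidable in logarithmic space is recognized by a two-way finite automaton with several heads, which can be found effectively~\cite{hartmanis}. Fix such an automaton for the \emph{complement} of $M$. We may take it to be non-deterministic, with heads which sit between letters and start at the left end. An instruction moves a head left or right across a specified letter, or tests that a head is at the left or right end.

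\subsection{The program}

The constants are $\alpha$, $\tau$, $\rho$, and the basic symbols are a unary $I$ and binary $E_0$, $E_1$. We read $E_a(y,z)$ as an edge from $y$ to $z$ labelled $a$, and call $y$ \emph{initial} if $I(y)$. Paths are directed and may be empty. A \emph{word of $y$} is the label of a path from an initial point to $y$. A point is \emph{live} if $\tau$ is reachable from it. A point $y$ is \emph{final} if $I(y)$ implies $I(\tau)$, and $E_a(z,y)$ implies $E_a(z,\tau)$ for all $z$ and $a$. Each word of a final point is a word of $\tau$.

A \emph{pebble automaton} is a non-deterministic device with finitely many states and finitely many pebbles placed on points. An instruction changes the state and moves some pebbles, subject to a conjunction of basic atoms and equalities about their old and new positions. The condition that $R(\bar{z})$ holds whenever such an automaton accepts $\bar{z}$ is expressed by clauses satisfying (P1). We use one auxiliary symbol for each state and one clause for each instruction, carry $\bar{z}$ along unchanged, and express equalities by repeating variables.

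Reachability is recognized by a pebble automaton. So is having two distinct words. Two pebbles move backwards from the given point across equal letters, until either they cross different letters, or one stops at an initial point while the other crosses a letter. Each pebble which has not stopped then walks back to an initial point.

We need one more pebble automaton $\mathcal{A}$, with input $y$. It simulates the automaton for the complement of $M$, using a pebble for each head. All of these start on one initial point. A head crosses the letter $a$ by moving along or against an $E_a$-edge. It counts as being at the left end if its point is initial, and at the right end if its point is $y$. At the start and after each move, spare pebbles verify that the new position lies on a path from an initial point to $y$. The automaton has two properties:
\begin{enumerate}[({A}1)]
\item If $y$ has a word outside $M$, then $\mathcal{A}$ accepts $y$.
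\item If there is exactly one path from an initial point to $y$, and its label is in $M$, then $\mathcal{A}$ does not accept $y$.
\end{enumerate}
For (A1), keep the heads on a path with that label. For (A2), the verifications confine the heads to the unique path, which has no further edges between its points and only one initial point. The simulation is therefore exact.

The program $\Pi_\Lambda$ expresses the following conditions, for all points $y, z$ and $a \in \{0,1\}$.
\begin{enumerate}[(C1)]
\item $I(\rho)$, $E_a(\tau,\tau)$, $E_a(y,\rho)$, and $E_a(\alpha,y)$.
\item If $E_1(y,z)$ and $z$ is live, then $E_0(y,\tau)$.
\item If $E_1(y,\tau)$, then $y$ is final.
\item If $y$ is live and has two distinct words, then $y$ is final.
\item If $E_0(y,\tau)$ and $\mathcal{A}$ accepts $y$, then $y$ is final.
\item If $\alpha$ has a word or is reachable from $\tau$, then $I(\tau)$. If $I(\tau)$, then all facts hold.
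\end{enumerate}
A conclusion that $y$ is final stands for three conditions, with the goals $I(\tau)$, $E_0(z,\tau)$, and $E_1(z,\tau)$. Condition (C1) provides (P3).

Let $J := \{ 0 \} \cup \{ m(p) \mid p \in M \}$. For $x \in J$ and a word $q$ we define
\[
  [q]_x := \begin{cases} \tau & \text{if } r(q) \leq x, \\ \rho & \text{if } x \leq \ell(q), \\ q & \text{otherwise.} \end{cases}
\]
The frame $G_x$ consists of the three constants and the words $q$ with $[q]_x = q$. These words are the prefixes of $p$ if $x = m(p)$, and there are none if $x = 0$. Its facts are those required by (C1), the fact $I([\epsilon]_x)$ for the empty word $\epsilon$, and the facts $E_a([q]_x, [qa]_x)$ for all words $q$.

\begin{lemma} \label{lemma: gx closed}
Each frame $G_x$ with $x \in J$ is closed.
\end{lemma}

\begin{proof}
The point $\rho$ is not live, $\tau$ is not initial, and $\alpha$ is not initial and is reachable only from itself. Hence (C6) holds. The points $\alpha$ and $\tau$ are final and have both edges to $\tau$. It thus suffices to check (C2)--(C5) when $x = m(p)$ and $y$ is a prefix $q$ of $p$.

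There is exactly one path from an initial point to $q$, and its label is $q$. This gives (C4). If $[q1]_x$ is live, then $x > \ell(q1) = r(q0)$, so $[q0]_x = \tau$. This gives (C2). Since $r(q1) = r(q) > x$, the premise of (C3) fails. Finally, $E_0(q,\tau)$ means that $m(q) \leq m(p)$, so $q = p$ or $q1 \preceq p$. In both cases $q \in M$, and the premise of (C5) fails by (A2).
\end{proof}

\begin{lemma} \label{lemma: into gx}
Let $G$ be a closed frame in which $I(\tau)$ fails, and let $x \in J$. Then $G \to G_x$ if and only if $r(u) \leq x$ for each word $u$ of $\tau$ in $G$.
\end{lemma}

\begin{proof}
Each word $u$ of $\tau$ in $G_x$ satisfies $r(u) \leq x$, and homomorphisms preserve words of $\tau$. This proves one direction.

For the other, call a live point of $G$ \emph{ambiguous} if it has two distinct words or is reachable from $\tau$. An ambiguous point which has a word has at least two. Indeed, in that case $\tau$ has a word, and hence infinitely many because of its loops. Such a point is therefore final by (C4). Define
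\[
  h(y) := \begin{cases}
    \rho & \text{if $y$ is not live,} \\
    \tau & \text{if $y$ is ambiguous,} \\
    [q]_x & \text{if $y$ is live, not ambiguous, and has the word $q$,} \\
    \alpha & \text{if $y$ is live, not ambiguous, and has no word.}
  \end{cases}
\]
Clearly $h(\tau) = \tau$, and $h(\alpha) = \alpha$ by (C6). No initial point is ambiguous, since it would be final. As $\rho$ is initial and has the words $\epsilon$ and $0$, it is not live, so $h(\rho) = \rho$. An initial point is sent to $\rho$ or to $[\epsilon]_x$, so $h$ preserves $I$.

Consider a fact $E_a(y,z)$. If $z$ is not live, it is preserved by (C1). Otherwise $y$ is live as well. If $y$ is ambiguous, then so is $z$, and the fact goes to a loop at $\tau$. If $h(y) = \alpha$, we use (C1) again. In the remaining case $y$ has a unique word $q$ and $h(y) = [q]_x$, and it suffices to show that $h(z) = [qa]_x$. This holds by definition if $z$ is not ambiguous. If $z$ is ambiguous, then it is final. Its word $qa$ is then a word of $\tau$, so $r(qa) \leq x$ and $[qa]_x = \tau = h(z)$.
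\end{proof}

\begin{lemma} \label{lemma: order}
$\Ord(\Pi_\Lambda) \cong 1 + \Lambda + 1$.
\end{lemma}

\begin{proof}
In $G_{m(p)}$ the point $\tau$ has the word $p0$, and $r(p0) = m(p)$. By Lemma~\ref{lemma: into gx}, $G_x \to G_{x'}$ if and only if $x \leq x'$. Moreover, $\top \nrightarrow G_x$. A closed frame with $I(\tau)$ is equivalent to $\top$. It remains to show that each other closed frame $G$ is equivalent to some $G_x$.

If $\tau$ has no word in $G$, then $G \to G_0$ by Lemma~\ref{lemma: into gx} and $G_0 \to G$ by (C1). Otherwise consider the words of $\tau$ which are minimal with respect to $\preceq$. A path which witnesses such a word has no repeated point, because a repeated point is final by (C4) and its first occurrence would yield a shorter prefix. There are thus finitely many minimal words. Choose one, say $u$, with the largest value of $r(u)$. Then $r(u') \leq r(u)$ for all words $u'$ of $\tau$.

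Since $I(\tau)$ fails, $u$ has the form $pa$. Fix a path witnessing $u$, and let $y$ be its last point before $\tau$. By minimality $y$ is not final. Hence $a = 0$ by (C3), and $p \in M$ by (C5) and (A1). Thus $x := r(u) = m(p)$ lies in $J$, and $G \to G_x$ by Lemma~\ref{lemma: into gx}.

Conversely, send the prefixes of $p$ to the corresponding points of the path. This preserves the edges along the path, including $E_0(p,\tau)$, and the facts required by (C1). The only other facts of $G_x$ are $I(\epsilon)$, which is preserved, and $E_0(q,\tau)$ for $q1 \preceq p$, which is preserved by (C2). Thus $G_x \to G$.
\end{proof}

\subsection{The chains which occur}

\begin{theorem}[Chains of extensions and of subvarieties] \label{thm: chains}
The following are equivalent for each chain $C$ with at least three elements:
\begin{enumerate}[(i)]
\item $C$ is dually isomorphic to $\Ext_\omega \Lg$ for some finite-valued logic $\Lg$,
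\item $C \cong \Sub \Var(\alg{A})$ for some finite algebra $\alg{A}$,
\item $C \cong \Down(1 + \Lambda + 1)$ for some computable linear order $\Lambda$, possibly empty.
\end{enumerate}
In (i) a single matrix with one undesignated value suffices. This matrix and the algebra in (ii) can be computed from $\Lambda$.
\end{theorem}

\begin{proof}
Condition (iii) implies the other two by Theorem~\ref{thm: transfer} and Lemma~\ref{lemma: order}.

Assume (i) or (ii). By Fact~\ref{fact: general}, $C$ is an algebraic chain with a compact top. Hence $C \cong \Down \Theta$, where $\Theta$ is the chain of non-zero compact elements, and $\Theta$ has a largest element. The trivial logic and the trivial variety are each axiomatized by a single axiom, so Zorn's lemma yields an atom of $C$. This is the least element of $\Theta$. Since $C$ has at least three elements, $\Theta = 1 + \Lambda + 1$ for some $\Lambda$. The order between compact elements is decidable. Representing each of them by the least code of a generating set of finite matrices or algebras makes $\Lambda$ computable.
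\end{proof}

The chains with one and two elements occur as well, as witnessed by the trivial logic and classical logic, or by the trivial and the two-element Boolean algebra. If $\Lambda$ is an ordinal, then $\Down(1 + \Lambda + 1)$ is the ordinal $1 + \Lambda + 2$. This gives the list of ordinals stated in the introduction.

\section{Finite axiomatizability of all extensions}

If $\Lambda$ is a well-order, each finitary extension of the logic of $\Pi_\Lambda$ is finitely axiomatizable relative to that logic. To obtain absolute finite axiomatizability we need a finite basis for the logic itself. We now show that programs without auxiliary symbols have one, and that such programs can still recognize well-orders.

\subsection{Programs without auxiliary symbols}

\begin{lemma}[Finite basis lemma] \label{lemma: basis}
If $\Pi$ has no auxiliary symbols, then $\Var(\alg{A}_\Pi)$ and $\Lg_\Pi$ are finitely axiomatizable.
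\end{lemma}

\begin{proof}
The following argument uses only finitely many identities, all valid in $\alg{A}_\Pi$. Let $\Sigma$ be the set of these identities and let $\alg{B}$ be a model of $\Sigma$. We show that $\alg{B} \in \Var(\alg{A}_\Pi)$.

For $e \in \alg{B}$, call $a$ \emph{$e$-defined} if $e \guard a \guard c = e \guard c$. Let $a \equiv_e b$ if $e \guard a = e \guard b$ or neither element is $e$-defined. This is an equivalence relation, because $e \guard a \guard c = (e \guard a) \guard c$. It is a congruence, because each basic operation $F$ satisfies
\[
  e \guard F(\bar{x}) = e \guard F(e \guard x_1, \dots, e \guard x_n), \qquad x_i \guard F(\bar{x}) = F(\bar{x}),
\]
and the second identity shows that $F(\bar{x})$ is $e$-defined only if each $x_i$ is. These congruences separate points. Indeed, $a \equiv_a b$ and $a \equiv_b b$ yield $a = a \guard b$ and $b = b \guard a$, so $b = b \guard a \guard b = a \guard b = a$. Each quotient by $\equiv_e$ satisfies $a \guard c = c$ for all $a \neq \False$. We may therefore assume that $\alg{B}$ is non-trivial and has this property.

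It follows that $a \guard b = (a \guard c) \guard b = b$ for $a \neq \False$. The identities $\Gamma \guard s \approx \Gamma \guard t$ and $\Gamma \guard s \guard c \approx \Gamma \guard c$ now express that $s = t$ and that $s \neq \False$, respectively, whenever $\Gamma$ is satisfied. Call $a$ a signed point if $-a \neq \False$, and say that $a$ has sort $R$ if $\pi_{R,1}(a) \neq \False$. Finitely many identities ensure the following:
\begin{itemize}
\item The sorts are disjoint, $a \wedge a = a$, and $a \wedge b \neq \False$ implies $a = b$.
\item The operation $-$ is an involution on signed points without fixpoints, and the constants of $K$ are signed points in distinct orbits.
\item The entries of an element of sort $R$ are signed points and determine it.
\item Each operation (O3) or (O5) returns a value other than $\False$ exactly when its tests are passed, and this value has the prescribed sort and entries.
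\end{itemize}
The proof of Lemma~\ref{lemma: models} now applies to $\alg{B}$. The only change is that $\alg{B}$ may have elements other than $\False$ which have no sort. We let $h$ send these to arbitrary elements other than $\False$. Such an element passes no sort test in $\alg{B}$, and a suitable $h$ makes it fail any given sort test in $\alg{A}_\Pi$. Hence $\alg{B}$ satisfies all identities of $\alg{A}_\Pi$.

For the logic, take the rules $\emptyset \vdash c$ and $x, y \vdash x \guard y$, the rules
\[
  F(\bar{x}) \vdash x_i, \qquad x_i \wedge y,\ F(\bar{x}) \vdash F(\bar{x}) \wedge F(x_1, \dots, x_{i-1}, y, x_{i+1}, \dots, x_n)
\]
for each basic operation $F$, and the rules $s \vdash s \wedge t$ and $t \vdash t \wedge s$ for $s \approx t$ in $\Sigma$. These are sound. If $\psi'$ results from $\psi$ by replacing an instance of one side of an identity of $\Sigma$ by the other, then induction on the depth of the replacement derives $\psi \wedge \psi'$, and hence $\psi'$, from $\psi$. Formulas which are equal in $\alg{A}_\Pi$ are therefore interderivable. If a finite rule $\Gamma \vdash \varphi$ holds in $\Lg_\Pi$, then from $\Gamma$ we derive $\Gamma \guard c$, then the equal formula $\Gamma \guard \varphi \guard c$, and then $\varphi$.
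\end{proof}

\subsection{Recognizing well-orders}

Let $\Lambda$ be a computable linear order on the set of all natural numbers. Write $j \sqsubseteq k$ if $j \leq k$ and $j \leq_\Lambda k$.

Take a deterministic Turing machine with one tape, whose cells are numbered $0, 1, \dots$. It starts at cell $0$ of a blank tape, never halts, and never writes the blank symbol $\blank$. Some of its tape symbols are \emph{marked}, and one of its states is \emph{announcing}. The machine is in this state precisely at times $0 < t_0 < t_1 < \cdots$. At time $t_k$ its head is on cell $k$, and the marked cells are the cells $j$ with $j \sqsubseteq k$. Such a machine can be computed from $\Lambda$, by keeping the marks on a separate track.

Let $\gamma(t,i)$ be the content of cell $i$ at time $t$, together with the state if the head is there. There are functions $F$ and $F_0$ such that $\gamma(t+1,0) = F_0(\gamma(t,0), \gamma(t,1))$ and
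\[
  \gamma(t+1,i) = F(\gamma(t,i-1), \gamma(t,i), \gamma(t,i+1)) \quad \text{for } i \geq 1.
\]
If $\gamma(t,i) = \blank$, then $\gamma(t,i+1) = \blank$. If $\gamma(t,i) \neq \blank$, then $i \leq t$.

The program $\Pi'_\Lambda$ has constants $o$ and $\alpha$, a binary symbol $S$, a binary symbol $T_\beta$ for each possible cell content $\beta$, a unary symbol $\End$, and a ternary symbol $W$. All of them are basic. The atom $W(y,u,v)$ is meant to assert $\End(y)$ on the condition that $u$ and $v$ are reachable from $o$. The clauses are as follows.
\begin{enumerate}[(D1)]
\item $S(\alpha,\alpha)$, and each atom containing $\alpha$ whose symbol is not $S$.
\item $S(y,o) \to \End(o)$, and $\End(o) \to B$ for each atom $B$.
\item For each symbol $P$ and each of its positions,
\begin{align*}
  S(x,y),\ S(x,y'),\ P(\dots y \dots) & \to P(\dots y' \dots), \\
  S(y,x),\ S(y',x),\ P(\dots y \dots) & \to P(\dots y' \dots).
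\end{align*}
\item $T_{\gamma(0,0)}(o,o)$, the clause $S(i,j) \to T_\blank(o,j)$, and
\begin{align*}
  S(t,t'),\ S(o,j),\ T_\beta(t,o),\ T_\delta(t,j) & \to T_{F_0(\beta,\delta)}(t',o), \\
  S(t,t'),\ S(h,i),\ T_\beta(t,h),\ T_\blank(t,i) & \to T_{F(\beta,\blank,\blank)}(t',i), \\
  S(t,t'),\ S(h,i),\ S(i,j),\ T_\beta(t,h),\ T_\delta(t,i),\ T_\eta(t,j) & \to T_{F(\beta,\delta,\eta)}(t',i).
\end{align*}
\item $T_\beta(t,i),\ T_\delta(t,i) \to W(o,t,i)$ for $\beta \neq \delta$.
\item $\End(t),\ T_\beta(t,i) \to W(o,t,i)$ if $\beta$ contains a state which is not announcing.
\item $\End(t),\ T_\beta(t,i),\ T_\delta(t',i) \to W(t',t,i)$ if $\beta$ is marked and $\delta$ contains the announcing state.
\item $W(y,o,o) \to \End(y)$ and $\End(y) \to W(y,u,v)$, and also
\[
  W(y,u,v),\ S(u',u) \to W(y,u',v), \qquad W(y,u,v),\ S(v',v) \to W(y,u,v').
\]
\end{enumerate}

Let $P$ be the set of pairs $\langle n, E \rangle$, where $n$ is a natural number and $E$ is a $\sqsubseteq$-downset such that $t_k \leq n$ for each $k \in E$. We order $P$ componentwise, using inclusion in the second component.

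\begin{lemma} \label{lemma: second order}
$\Ord(\Pi'_\Lambda)$ is isomorphic to $P$ with a new top element added.
\end{lemma}

\begin{proof}
For $\langle n, E \rangle \in P$ let $G_{n,E}$ have the points $o = 0, 1, \dots, n$ and $\alpha$. Its facts involving $\alpha$ are those of (D1). On the numbers, $S$ is the successor relation, $T_\beta(t,i)$ holds if $\beta = \gamma(t,i)$, and both $\End(y)$ and $W(y,u,v)$ hold if $y = t_k$ for some $k \in E$.

This frame is closed. The premises of (D2) fail, and (D3) holds because $S$ is a partial injection. In (D4)--(D8), if some variable is sent to $\alpha$ and the premises hold, then the conclusion contains $\alpha$ or is $W(y,u,v)$ with $\End(y)$ true. The instances without $\alpha$ hold by the description of the machine, and in the case of (D7) because $E$ is a downset.

A homomorphism between two such frames fixes each number. Thus $G_{n,E} \to G_{n',E'}$ if and only if $n \leq n'$ and $E \subseteq E'$. None of them is equivalent to $\top$.

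Now let $G$ be any closed frame. If $\End(o)$ holds, then $G$ is equivalent to $\top$, so suppose that it fails. Call two points \emph{twins} if replacing an occurrence of either by the other preserves facts. This is an equivalence relation, and the facts of $G$ only depend on the twin classes of their arguments. By (D3), each class has at most one $S$-successor class and at most one $S$-predecessor class. By (D2), the class of $o$ has no predecessor. Its connected component is therefore a directed path of classes, which we number $0, \dots, n$. The class of $\alpha$ has a loop, so it is not among them.

We determine the facts on these classes. By (D8), $W(y,u,v)$ is equivalent to $\End(y)$. By (D4) and induction on $t$, the fact $T_{\gamma(t,i)}(t,i)$ holds for all $t, i \leq n$. Here the last clause of (D4) is only needed when $\gamma(t,i) \neq \blank$ and $t < n$, in which case $i + 1 \leq n$. By (D5), no other fact $T_\beta(t,i)$ holds. By (D6), $\End(t)$ can only hold if $t = t_k$ for some $k$. By (D7), the set $E$ of these $k$ is a $\sqsubseteq$-downset.

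The facts on the classes $0, \dots, n$ are thus exactly those of $G_{n,E}$. Choosing representatives, with $o$ for the class $0$, gives $G_{n,E} \to G$. Sending each point in these classes to its number and every other point to $\alpha$ gives $G \to G_{n,E}$, since no $S$-edge enters or leaves the component.
\end{proof}

\begin{theorem}[Well-orders and finite bases] \label{thm: hereditary}
Let $\Pi := \Pi'_\Lambda$. If $\Lambda$ is a well-order, then each finitary extension of $\Lg_\Pi$ and each subvariety of $\Var(\alg{A}_\Pi)$ is finitely axiomatizable. Otherwise there is a continuum of finitary extensions and a continuum of subvarieties.
\end{theorem}

\begin{proof}
If $\Lambda$ is a well-order, then $\sqsubseteq$ is the intersection of two well-orders, and hence a well-quasi-order. By Higman's lemma~\cite{higman}, the finite subsets of a well-quasi-order are well-quasi-ordered by domination. On downsets, domination is inclusion. Hence $P$ is a well-quasi-order, and each upset of $\Ord(\Pi)$ is finitely generated. Theorem~\ref{thm: transfer} and Lemma~\ref{lemma: basis} now yield finite axiomatizations.

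Otherwise there are numbers $k_0 < k_1 < \cdots$ which descend in $\Lambda$. They are pairwise incomparable under $\sqsubseteq$, so the pairs $\langle t_{k_i}, \{ j \mid j \sqsubseteq k_i \} \rangle$ form an infinite antichain in $P$. Thus $\Ord(\Pi)$ has a continuum of downsets.
\end{proof}

\section{The complexity of classifying extensions}

We finally combine the two constructions with standard results of recursion theory. Well-foundedness of computable linear orders on the natural numbers is $\Pi^1_1$-complete~\cite{sacks}, and isomorphism of computable linear orders is $\Sigma^1_1$-complete~\cite{goncharov+knight}. An arithmetical class of sets of natural numbers is countable if and only if all of its members are hyperarithmetical, and being hyperarithmetical is a $\Pi^1_1$ property~\cite{sacks}. Completeness refers to many-one reductions throughout.

\begin{theorem}[Complexity of lattices of extensions] \label{thm: complexity}
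For the logic of a given finite matrix, and for the variety generated by a given finite algebra:
\begin{enumerate}[(i)]
\item having finitely many extensions (subvarieties) is $\Sigma^0_2$-complete,
\item having at most countably many finitary extensions (subvarieties) is $\Pi^1_1$-complete,
\item having only finitely axiomatizable finitary extensions (subvarieties) is $\Pi^1_1$-complete,
\item the isomorphism problem for the lattices of finitary extensions (subvarieties) is $\Sigma^1_1$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
We give the argument for logics. The one for varieties is the same, with equational theories in place of finitary logics.

(i) If $\Ext_\omega \Lg$ is finite, then by Fact~\ref{fact: general} all of its members are finite-valued and all extensions of $\Lg$ are finitary. So $\Lg$ has finitely many extensions if and only if there is some $m$ such that among any $m+1$ finite-valued extensions two coincide. This is a $\Sigma^0_2$ condition. For hardness, let $\Lambda$ be the set of steps at which a given machine enumerates a new number, with its usual order. By Theorem~\ref{thm: chains}, the logic of $\Pi_\Lambda$ has finitely many extensions if and only if the enumerated set is finite. The latter problem is $\Sigma^0_2$-complete.

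(ii) and (iii) Identify a finitary logic with the set of codes of its finite rules. The finitary extensions of $\Lg$ form an arithmetical class, uniformly in the matrix. Being finitely axiomatizable is an arithmetical property of such a set. Both problems are therefore $\Pi^1_1$. Both are $\Pi^1_1$-hard by Theorem~\ref{thm: hereditary}, since only countably many logics in a given signature are finitely axiomatizable.

(iv) Two algebraic lattices are isomorphic if and only if their posets of compact elements are. By Fact~\ref{fact: general} these posets are uniformly computable, so the problem is $\Sigma^1_1$. The order $1 + \Lambda + 1$ is the poset of non-zero compact elements of $\Down(1 + \Lambda + 1)$, and it determines $\Lambda$. Theorem~\ref{thm: chains} thus reduces the isomorphism problem for computable linear orders to this one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aguilera}
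Juan~P. Aguilera, Nick Bezhanishvili, and Tenyo Takahashi.
\newblock The cardinalities of intervals of equational theories and logics.
\newblock arXiv:2603.27203, 2026.

\bibitem{dalmau}
V\'{\i}ctor Dalmau.
\newblock Linear Datalog and bounded path duality of relational structures.
\newblock {\em Logical Methods in Computer Science}, 1(1), 2005.

\bibitem{davey}
Brian~A. Davey, Charles~T. Gray, and Jane~G. Pitkethly.
\newblock The homomorphism lattice induced by a finite algebra.
\newblock arXiv:1603.00129, 2016.

\bibitem{dziobiak}
Wies{\l}aw Dziobiak.
\newblock An example of strongly finite consequence operation with $2^{\aleph_0}$ standard strengthenings.
\newblock {\em Bulletin of the Section of Logic}, 8(2):95--97, 1979.

\bibitem{goncharov+knight}
Sergei~S. Goncharov and Julia~F. Knight.
\newblock Computable structure and non-structure theorems.
\newblock {\em Algebra and Logic}, 41:351--373, 2002.

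\bibitem{hartmanis}
Juris Hartmanis.
\newblock On non-determinancy in simple computing devices.
\newblock {\em Acta Informatica}, 1:336--344, 1972.

\bibitem{higman}
Graham Higman.
\newblock Ordering by divisibility in abstract algebras.
\newblock {\em Proceedings of the London Mathematical Society (3)}, 2:326--336, 1952.

\bibitem{jackson}
Marcel Jackson.
\newblock Flat algebras and the translation of universal Horn logic to equational logic.
\newblock {\em Journal of Symbolic Logic}, 73:90--128, 2008.

\bibitem{kalicki}
Jan Kalicki.
\newblock On comparison of finite algebras.
\newblock {\em Proceedings of the American Mathematical Society}, 3:36--40, 1952.

\bibitem{mckenzie}
Ralph McKenzie.
\newblock Tarski's finite basis problem is undecidable.
\newblock {\em International Journal of Algebra and Computation}, 6:49--104, 1996.

\bibitem{pigozzi+tardos}
Don Pigozzi and G\'{a}bor Tardos.
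\newblock The representation of certain abstract lattices as lattices of subvarieties.
\newblock Manuscript, 1999.

\bibitem{superbelnap}
Adam P\v{r}enosil.
\newblock The lattice of super-Belnap logics.
\newblock {\em The Review of Symbolic Logic}, 2021. arXiv:2111.09818.

\bibitem{upsets}
Adam P\v{r}enosil.
\newblock Logics of upsets of De Morgan lattices.
\newblock arXiv preprint, December 2021.

\bibitem{sacks}
Gerald~E. Sacks.
\newblock {\em Higher Recursion Theory}.
\newblock Springer, 1990.

\bibitem{tokarz}
Marek Tokarz.
\newblock A strongly finite logic with infinite degree of maximality.
\newblock {\em Bulletin of the Section of Logic}, 5(2):50--52, 1976.

\bibitem{willard}
Ross Willard.
\newblock On McKenzie's method.
\newblock {\em Periodica Mathematica Hungarica}, 32:149--165, 1996.

\bibitem{wojcicki}
Ryszard W\'{o}jcicki.
\newblock {\em Theory of Logical Calculi}.
\newblock Kluwer, 1988.

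\end{thebibliography}

\end{document}
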